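\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\pf{\noindent{\bf Proof.}\ }
\def\final{\hfill$\Box$\medskip}
\def\G{\Gamma}
\def\ii{\mathrm{i}}
\def\vp{\varphi}
\def\hp{\hat\varphi}
\def\ve{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Generalized Odd Graphs\\ Have Polylogarithmic Girth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The edge-distance-regular graphs are the bipartite distance-regular graphs and the generalized odd graphs. It is not known whether they can have large girth when the valency $k$ is at least three. We prove that the girth of a generalized odd graph is bounded by a fixed power of $\log k$, and that so is its diameter if the girth is at least eight. The same holds for antipodal bipartite distance-regular graphs. Both results follow from a bound for all edge-distance-regular graphs, which also involves the number of intersection numbers exceeding $k/2$.
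\end{abstract}

\section{Introduction}

We refer to Brouwer, Cohen, and Neumaier \cite{bcn} and to Van Dam, Koolen, and Tanaka \cite{dkt} for distance-regular graphs, and to Titchmarsh \cite{ti} for the classical complex analysis that we need.

A graph is edge-distance-regular if its edges are completely regular codes, all with the same parameters. C\'amara, Dalf\'o, Delorme, Fiol, and Suzuki \cite{cddfs} proved that these are exactly the distance-regular graphs, of diameter $d$, with $a_0=\cdots=a_{d-1}=0$. Such a graph is bipartite if $a_d=0$, and a {\em generalized odd graph} otherwise. The classification of the generalized odd graphs is one of the open problems listed in \cite{dkt}.

A basic obstacle is the girth. No distance-regular graph with valency $k\ge3$ and girth larger than $12$ is known, but absolute bounds have been proved only for special intersection arrays. The classical cases are the generalized polygons (Feit and Higman \cite{fh}) and the Moore graphs (Bannai and Ito \cite{bi73}, Damerell \cite{da}), where $c_1=\cdots=c_{d-1}=1$. For arbitrary arrays, the girth and the diameter are bounded by some function of $k$. This was shown by Bannai and Ito \cite{bi87} for bipartite graphs, and by Bang, Dubickas, Koolen, and Moulton \cite{bdkm} in general. The latter proof gives no usable function, and Chen \cite{ch} recently asked whether a tower of exponentials of fixed height, or even a polynomial, bounds the diameter.

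Here we show that a generalized odd graph has girth at most $(2\log k)^C$, with $C$ an absolute constant. If the girth is at least $8$, the diameter obeys the same bound. For bipartite graphs our bound has an extra parameter $t$, which can be removed in the antipodal case. We do not obtain an absolute bound, and the method says nothing about non-antipodal bipartite graphs with large $t$.

As in \cite{bi87,bdkm}, we exploit the fact that algebraically conjugate eigenvalues have equal multiplicities. Instead of counting conjugates, we use this fact to produce analytic functions that take integer values at many consecutive integers. These functions must be extremely close to polynomials, and analytic continuation then gives a contradiction. The rigidity of integer-valued analytic functions is an idea of P\'olya \cite{po}, developed further by Bombieri and Pila \cite{bp}.

\medskip
We now fix the notation. Throughout, $\G$ is an edge-distance-regular graph with $n$ vertices, valency $k\ge3$, diameter $d\ge2$, and girth $g$, and $q=k-1$. Its intersection numbers satisfy $1=c_1\le\cdots\le c_d$, and $b_i=k-c_i$ for $i<d$. The sizes $k_i=|\G_i(v)|$ satisfy $k_ib_i=k_{i+1}c_{i+1}$. Put
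$$
h=\max\{i<d: c_i=1\},\qquad t=|\{i<d: c_i>k/2\}|,\qquad \ell=d-t .
$$
Then $2h+2\le g\le2h+3$, so paths of length at most $h+1$ are geodesics. Also, $h+1\le\ell\le d$, and $c_i\le k/2$ for $i<\ell$. A generalized odd graph has $t=0$, because $2c_d$ is one of its edge-intersection numbers \cite[Theorem 2.1]{cddfs}.

The cosines $u_0=1,u_1,\ldots,u_d$ of an eigenvalue $\theta$ satisfy $c_iu_{i-1}+a_iu_i+b_iu_{i+1}=\theta u_i$. There are unit vectors $\bar v$, one for each vertex $v$, with $\langle\bar v,\bar w\rangle=u_{\dist(v,w)}$. The multiplicity of $\theta$ is $n/K(\theta)$, where
$$
K(\theta)=\sum_{i=0}^d k_iu_i^2 .
$$
Hence conjugate eigenvalues have the same value of $K$. We also use a theorem of Bang, Hiraki, and Koolen \cite{bhk}:
\begin{equation}\label{bhk}
\mbox{if $c_j>1$ and $2j\le d$, then $c_{2j}>c_j$.}
\end{equation}
Logarithms are natural. The letter $C$ and the symbols $O$ and $\asymp$ refer to absolute positive constants, not always the same.

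\section{The bound}

Our main result is the following.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that every edge-distance-regular graph with valency $k\ge3$ satisfies
$$
g\le\big((t+2)\log k\big)^C .
$$
Moreover, if $g\ge8$, then also $d\le((t+2)\log k)^C$.
\end{theorem}

\begin{corollary}\label{cor}
Let $\G$ be a generalized odd graph or an antipodal bipartite distance-regular graph, with valency $k\ge3$. Then $g\le(2\log k)^C$. If $g\ge8$, then $d\le(2\log k)^C$ and $n\le\exp((2\log k)^C)$.
\end{corollary}

\pf For generalized odd graphs $t=0$, and always $n\le k^{d+1}$. Let $\G$ be antipodal and bipartite, with $d\ge4$. By \cite[Proposition 4.2.2]{bcn}, its folded graph has diameter $d'=\lfloor d/2\rfloor$ and the same intersection numbers as $\G$ for $i<d'$. These satisfy $c_i\le b_i$, since $2i\le d$. So the folded graph is edge-distance-regular, with parameters $t'=0$ and $h'=\min\{h,d'-1\}$. For $i\ge d'+2$ we have $c_i=b_{d-i}>1$, whence $h\le h'+2$. If $g\ge8$, then $h'\ge3$ or $d'\le3$. Now apply Theorem \ref{main} to the folded graph. \final

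\subsection{Growth of the intersection numbers}

The combinatorial part of the proof compares $\ell$ with $h$. We start with an eigenvalue estimate in the spirit of Terwilliger's tree bound \cite{te}.

\begin{lemma}\label{small}
Let $h\ge3$ and $d\ge h+2$. Then the second largest eigenvalue $\theta$ of $\G$ is at most $3k^{7/8}$, and $c_i\le18k^{3/4}$ for $i\le\ell-5$.
\end{lemma}

\pf We may assume $\theta>2\sqrt q$. Let $r'<r<1$ be the roots of $qX^2-\theta X+1$. The recurrence for the cosines gives
$$
u_{i+1}-ru_i=\kappa r'^{\,i}\quad(0\le i\le h),\qquad \kappa=\frac{1-r^2}{kr}>0,
$$
so $u_h\ge r^h$. For an edge $ab$, let $e_{ab}=\bar b-r\bar a$. Then $\|e_{ab}\|^2\le1-r^2$.

Let $j=\lfloor(h-1)/2\rfloor\ge h/4$. Fix a path $w,w',\ldots$ of length $h+1-j$, and consider its $q^j$ extensions to length $h+1$. As $c_{h+1}\ge2$, the end $a$ of each extension has a neighbor $b$ off the path with $\dist(w,b)=h$. For these $q^j$ edges $ab$,
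$$
\langle e_{ab},e_{w'w}\rangle=(1+r^2)u_h-2ru_{h+1}=(1-r^2)u_h-2r\kappa r'^{\,h}\ge\tfrac13(1-r^2)r^h .
$$
If $a\ne a'$ are at distance $l\le2j$, then
$$
\langle e_{ab},e_{a'b'}\rangle=u_{l+2}-2ru_{l+1}+r^2u_l=\kappa r'^{\,l}(r'-r)<0 .
$$
The Cauchy--Schwarz inequality for $\sum e_{ab}$ and $e_{w'w}$ now gives $q^jr^{2h}\le9$. Hence $\theta\le2qr\le3k^{7/8}$.

Finally, interlacing with the rows $i,i+1,i+3,i+4$ of the symmetrized intersection matrix gives $\theta\ge\sqrt{kc_i/2}$ for $i\le\ell-5$. \final

\begin{proposition}\label{growth}
If $h\ge3$, then $\ell=O(h\log k)$.
\end{proposition}

\pf We may assume $d\ge h+2$. Let $\ve>0$ be a small absolute constant. By (\ref{bhk}), the claim holds for bounded $k$, and $c_i\ge1/\ve$ once $i$ exceeds a suitable constant multiple of $h$. For large $k$, Lemma \ref{small} gives $c_i\le\ve k$ for $i\le\ell-5$. So it suffices to derive a contradiction from
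$$
1/\ve\le c:=c_{j-2},\qquad c_{j+h+2}\le\min\{(1+\ve)c,\ \ve k\},\qquad j+h+2\le\ell-5 .
$$
Put $\gamma=c/k\le\ve$. The implied constants below do not depend on $\ve$.

Call a path $(v_0,\ldots,v_{h+2})$ a {\em hook} if $\dist(v_0,v_{h+2})=h$. Each path of length $h+1$ extends to a hook in exactly $c_{h+1}-1$ ways at either end. A hook is determined by $(v_0,v_1,v_{h+1},v_{h+2})$, and passing to $(v_1,v_0,v_{h+2},v_{h+1})$ is an involution on hooks.

Choose a vertex $w$ uniformly at random, and let $H=\dist(w,\cdot)$. In the range considered, $H$ changes by $\pm1$ along each edge. Let $Z$ be the event $H(v_{h+2})<H(v_{h+1})$, and let $\alpha_i$ be the probability that $Z$ fails for a random hook with $(H(v_0),H(v_1))=(i,i+1)$. By the involution, $\alpha_i$ is also the probability of $Z$ given $(H(v_0),H(v_1))=(i+1,i)$. Given only $H(v_1)=i$, the path $v_1,\ldots,v_{h+2}$ is uniform, so $Z$ has probability at most $c_{i+h}/q$. Therefore
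$$
b_i\alpha_i+c_i(1-\alpha_{i-1})\le kc_{i+h}/q .
$$
This gives first $\alpha_{j-2},\alpha_{j-1}=O(\gamma)$, and then $\alpha_j=O(\ve\gamma)$.

Now take a random path $v_2,\ldots,v_{h+2}$ with $H(v_2)=j$. Complete it to a hook twice, independently, by $(v_0,v_1)$ and by $(v_0',v_1')$. Let $D$ be the event $H(v_0)=j-2$, and $U$ the event $H(v_0')=j+2$. If $v_1\neq v_1'$, then $\dist(v_0,v_0')=4$, because $h\ge3$. Hence
\begin{equation}\label{DU}
\Pr(D\cap U)=\Big(1-\frac1q\Big)\frac{p^4_{j-2,j+2}}{k_j}
=\Big(1-\frac1q\Big)\frac{c_{j-1}c_jb_jb_{j+1}}{kq^3}\ge\frac{\gamma^2}2 .
\end{equation}
On the other hand, counting hooks by their first edge,
$$
\Pr(D\setminus Z)\le\frac{k_{j-2}b_{j-2}}{k_jk}\,\alpha_{j-2}=O(\gamma^3).
$$
Let $Y$ be the event $(H(v_0'),H(v_1'))=(j,j+1)$, so that $U\cup Y$ is the event $H(v_1')=j+1$. Then
\begin{align*}
\Pr(U\cap Z)&=\Pr((U\cup Y)\cap Z)-\Pr(Y)+\Pr(Y\setminus Z)\\
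&\le\frac{b_j}{k}\Big(\frac{c_{j+h+1}}q-\frac{c_{j+1}-1}q+\alpha_j\Big)=O(\ve\gamma).
\end{align*}
Given $w$ and the second hook, $D$ has probability at most $c_j/q=O(\gamma)$. Thus $\Pr(D\cap U)=O(\gamma^3)+O(\ve\gamma^2)=O(\ve\gamma^2)$, which contradicts (\ref{DU}) for small $\ve$. \final

Since $d=\ell+t$, it remains to prove the first claim of Theorem \ref{main}.

\section{An analytic approach}

Assume from now on that $h\ge3$. Put $\beta_i=\sqrt{b_{i-1}c_i/q}$ and
$$
L=(t+2)\log(hk),\qquad N=\sum_{i=h+1}^{\ell}\frac1{\beta_i}\le\ell=O(hL).
$$
Consider the recurrence
\begin{equation}\label{rec}
\beta_i\psi_{i-1}+\beta_{i+1}\psi_{i+1}=x\psi_i\qquad(1\le i\le d-1).
\end{equation}
Let $\psi$ be its solution with $\psi_0=1$ and $\beta_1\psi_1=x$. Let $\chi^\pm$ be the solutions with $\chi^\pm_d=1$ and $\beta_d\chi^\pm_{d-1}=x\mp a_d/\sqrt q$. Then $\pm\sqrt q\,x$ is an eigenvalue of $\G$ if and only if $\psi$ is proportional to $\chi^\pm$. In that case $K=\sum_i\psi_i^2$, and the vectors $\psi/\sqrt K$, with alternating signs in the second case, are orthonormal eigenvectors of the symmetrized intersection matrix.

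Write $x=2\cos\vp$, $z=e^{\ii\vp}$, and $y=z-1/(qz)$. For $0<\vp<\pi$,
\begin{equation}\label{head}
\psi_i=\sqrt{q/k}\ \im(z^iy)/\sin\vp\qquad(1\le i\le h),
\end{equation}
and for $i=h+1$ the right side equals $\beta_{h+1}\psi_{h+1}$. Equivalently, $\psi_i=\sqrt{q/k}\,(U_i-U_{i-2}/q)$, where $U_i=\sin(i+1)\vp/\sin\vp$. It follows that $|\psi_i|\ge(i+1)/3$ for $i\le h$ and real $|x|\ge2$, so
\begin{equation}\label{out}
K(\theta)\ge h^3/27\qquad\mbox{if }|\theta|\ge2\sqrt q .
\end{equation}
The rest of the intersection array enters through the functions
$$
A_\pm=\chi^\pm_h,\qquad B_\pm=\beta_{h+1}\chi^\pm_{h+1},\qquad Q_\pm(\vp)=y\,(zA_\pm-B_\pm),
$$
which are entire and $2\pi$-periodic in $\vp$. We omit the sign when it is immaterial. Part $(c)$ of the next lemma is a discrete version of the Sonin--P\'olya argument \cite[Section 7.31]{sz}.

\begin{lemma}\label{est}
For $x$ in a fixed bounded subset of $\mathbb C$, the following hold:
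\begin{itemize}
\item[$(a)$] $|\log(|A|+|B|)|=O(L+N|x-2|)$. For real $|x|\le2.1$, it is $O(L)$.
\item[$(b)$] If $\im x\ne0$, then $\im(A\overline B)$ has the sign of $\im x$, and
$$|AB|\ge|\im x|\exp(N|\im x|/C-C).$$
\item[$(c)$] If $0<\vp<\pi$, then $\sum_{i\le\ell}\psi_i^2=O(\ell/\sin^2\vp)$.
\end{itemize}
\end{lemma}

\pf Suppose first that $\ell\ge h+2$. Then $k\ge4$ and $\beta_i^2\ge2(k-2)/q\ge4/3$ for $h<i\le\ell$. So, for real $|x|\le2.1$ and any real solution $\xi$ of (\ref{rec}),
$$
E_i:=\xi_{i-1}^2+\xi_i^2-(x/\beta_i)\,\xi_{i-1}\xi_i\asymp\xi_{i-1}^2+\xi_i^2 .
$$
The recurrence gives, for $h<i<\ell$,
\begin{equation}\label{energy}
E_{i+1}-\xi_i^2=r_i(E_i-\xi_i^2),\qquad r_i=\frac{\beta_i^2}{\beta_{i+1}^2}=\frac{b_{i-1}}{b_i}\cdot\frac{c_i}{c_{i+1}} .
\end{equation}
Here $\sum|\log r_i|\le\log2k$, and the product of the $r_i$ exceeding $1$ is at most $2$. If $\ell=h+1$, there are no such steps to estimate.

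$(a)$ By (\ref{energy}), $|\log(E_{i+1}/E_i)|=O(|\log r_i|)$. The remaining $t$ steps and the initial values contribute a factor $k^{O(t+1)}$ in either direction. This proves the real case. For complex $x$, use the Hermitian norms given by $E_i$ at $x=2$. Replacing $2$ by $x$ changes the $i$-th step and its inverse by operators of norm $O(|x-2|/\beta_i+|x-2|/\beta_{i+1})$.

$(b)$ Let $\eta=\im x>0$ and $F_i=\beta_i\im(\chi_{i-1}\overline{\chi_i})$. Then $F_d=\eta$ and $F_i=F_{i+1}+\eta|\chi_i|^2$. Since $2F_{i+1}\le\beta_{i+1}(|\chi_i|^2+|\chi_{i+1}|^2)$, we get $F_i\ge(1+2\eta/\beta_{i+1})F_{i+2}$. Multiply these inequalities over the more favorable parity class, and note that $F_{h+1}=\im(A\overline B)$. The case $\eta<0$ follows by conjugation.

$(c)$ Take $\xi=\psi$. If $r_i>1$, then $E_{i+1}\le r_iE_i$. If $r_i\le1$, then $\xi_i^2\le E_i/(1-\beta_i^{-2})$ and (\ref{energy}) give
$$
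E_{i+1}\le\big(1+4(\beta_i^{-2}-\beta_{i+1}^{-2})\big)E_i .
$$
The increases of $\beta_i^{-2}$ add up to at most $\log2$, so its decreases add up to $O(1)$. Hence $E_i=O(E_{h+1})$, and (\ref{head}) finishes the proof. \final

For $|\im\vp|\le1/4$ we have $|y|\ge1/8$, and the same holds with $1/z$ in place of $z$. Moreover, $(zA-B)-(A/z-B)=2\ii A\sin\vp$. Thus $(a)$ gives, for bounded $\vp$,
\begin{align}
|Q(\vp)|&\le\exp\big(C(L+N|\vp|^2)\big),\label{Qup}\\
\max_\pm|Q(\pm\vp)|&\ge|\sin\vp|\exp\big(-C(L+N|\vp|^2)\big)\qquad(|\im\vp|\le1/4).\label{Qlow}
\end{align}
For real $\vp$, the numbers $Q(\vp)$ and $Q(-\vp)$ are complex conjugates. Away from their zeros, define branches of
$$
\delta_\pm(\vp)=\frac1{2\ii}\log\frac{Q_\pm(\vp)}{Q_\pm(-\vp)},\qquad \Theta_\pm(\vp)=h\vp+\delta_\pm(\vp).
$$

\begin{lemma}\label{phase}
For $0<\vp<\pi$, the number $\pm2\sqrt q\cos\vp$ is an eigenvalue of $\G$ if and only if $\Theta_\pm(\vp)\in\pi\mathbb Z$. In this case,
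$$
K=f(\vp)\,\Theta_\pm'(\vp),\qquad f(\vp)=\frac qk\Big(\frac{(1-1/q)^2}{2\sin^2\vp}+\frac2q\Big).
$$
\end{lemma}

\pf By (\ref{head}),
$$
\omega(x):=\beta_{h+1}(\psi_{h+1}\chi_h-\psi_h\chi_{h+1})=\sqrt{q/k}\ \im(z^hQ)/\sin\vp ,
$$
which proves the first claim. If $\chi=\lambda\psi$, the Christoffel--Darboux identity, applied from both ends, gives $\omega'(x)=\lambda K$. Also, (\ref{head}) gives $z^hQ=-\lambda\sqrt{q/k}\,|y|^2$. Differentiating the display, we obtain $K=q|y|^2\Theta'/(2k\sin^2\vp)$. \final

The function $f$ decreases on $(0,\pi/2]$. Since $q\ge2$, we have $f\asymp\vp^{-2}$ and $-f'/f\asymp1/\vp$ for $0<\vp\le1/10$.

\subsection{The eigenvalues near $\pm2\sqrt q$}

Suppose that the first claim of Theorem \ref{main} is false. Then there is a sequence of graphs along which $h\to\infty$ and $L=h^{o(1)}$. All asymptotic notation refers to this sequence. A quantity is {\em negligible} if its absolute value is at most $\exp(-h^{1/10-o(1)})$.

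With large absolute constants $C_1$ and $C_2$, to be chosen below, put
$$
\rho=\min\big\{1/100,\sqrt{C_1L/N}\big\},\qquad W=h\rho,\qquad R=\min\big\{\pi/2,\ C_2\rho\sqrt L\big\}.
$$
Then $h^{1/2}/C\le W\le h$ and $NR^2=h^{o(1)}$.

Let $\mathcal Z$ consist of $0$ and the zeros of $Q_\pm(\vp)Q_\pm(-\vp)$ in $|\vp|\le4R$. We apply Jensen's formula and the Borel--Carath\'eodory inequality about the point $R$, using (\ref{Qup}) and (\ref{Qlow}). They show that the number of these zeros, with multiplicities, is at most $h^{o(1)}$. They also show that, on $|\vp|\le2R$, the function $Q'/Q$ differs by at most $h^{o(1)}/R$ from the sum of the terms $1/(\vp-\zeta)$ over the zeros of $Q$ in $\mathcal Z$. Hence
\begin{equation}\label{dprime}
|\delta_\pm'(\vp)|\le h^{o(1)}/\dist(\vp,\mathcal Z)\qquad(|\vp|\le2R),
\end{equation}
and $\delta_\pm$ has total variation at most $h^{o(1)}$ on $(0,R]$.

Call an eigenvalue {\em regular} if it equals $\pm2\sqrt q\cos\vp$ with $0<\vp\le R$ and $\dist(\vp,\mathcal Z)\ge\rho W^{-1/4}$. By Lemma \ref{phase} and (\ref{dprime}), such an eigenvalue has
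\begin{equation}\label{reg}
K=hf(\vp)\big(1+O(W^{-3/4+o(1)})\big).
\end{equation}

\begin{lemma}\label{few}
At most $W^{3/4+o(1)}$ nonregular eigenvalues have $hf(4\rho)\le K\le hf(\rho/4)$.
\end{lemma}

\pf In this range $K\asymp h/\rho^2=O(h^2)$. So, by (\ref{out}), the eigenvalue is $\pm2\sqrt q\cos\vp$ with $0<\vp\le\pi/2$.

Suppose $\vp>R$. If $C_2$ is large, Lemma \ref{est}$(c)$ gives $\sum_{i\le\ell}\psi_i^2<K/2$. Then the unit eigenvector has more than half of its squared norm on the last $t$ coordinates. By orthonormality, this happens for at most $2t$ eigenvalues.

Otherwise $\vp$ lies in one of $h^{o(1)}$ subintervals of $(0,R]$ of length at most $2\rho W^{-1/4}$. By Lemma \ref{phase}, $\Theta_\pm'>0$ wherever $\Theta_\pm\in\pi\mathbb Z$, so $\Theta_\pm$ attains each multiple of $\pi$ at most once. Its variation on each subinterval is at most $2W^{3/4}+h^{o(1)}$. \final

Choose $\vp_0\in[\rho,2\rho]$ with $r:=\dist(\vp_0,\mathcal Z)\ge\rho h^{-o(1)}$. On the disc $|\vp-\vp_0|\le r/2$, take branches $\delta_\pm$ of size at most $h^{o(1)}$. The equation $\Theta_\pm(\vp)=h\tau$ has an analytic solution
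$$
\vp_\pm(\tau)=\tau+O(h^{-1+o(1)})\qquad(|\tau-\vp_0|\le r/4).
$$
For the integers $j$ with $\pi j/h$ in this disc, we obtain regular eigenvalues
$$
\theta_\pm(j)=\pm2\sqrt q\cos\vp_\pm(\pi j/h).
$$

\begin{lemma}\label{pairs}
There are an integer $\nu$ with $|\nu|\le h^{o(1)}$ and a set $J$ of $\lfloor W^{1/5}\rfloor$ consecutive integers, with $|\pi j/h-\vp_0|\le r/16$ on $J$, such that $\{\theta_+(j),\theta_-(j+\nu)\}$ is closed under algebraic conjugation for every $j\in J$.
\end{lemma}

\pf Let $\kappa_\pm(j)=\log(f\Theta_\pm')(\vp_\pm(\pi j/h))$. This is analytic in $j$, and equals $\log K(\theta_\pm(j))$ at integers. By (\ref{dprime}), it differs from $\kappa(j)=\log(hf(\pi j/h))$ by $O(W^{-1+o(1)})$. For real $j$ with $|\pi j/h-\vp_0|\le r/8$, Cauchy's estimate then gives
\begin{equation}\label{kappa}
\kappa_\pm'=\kappa'+O(W^{-2+o(1)}),\qquad -\kappa'\asymp1/W,\qquad\kappa''=O(W^{-2}).
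\end{equation}
In particular, both $\kappa_+$ and $\kappa_-$ are strictly decreasing there.

Split the integers with $|\pi j/h-\vp_0|\le r/16$ into $W^{4/5-o(1)}$ blocks of length $\lfloor W^{1/5}\rfloor$. By Lemma \ref{few}, there are three consecutive blocks in which no $\theta_\pm(j)$ shares its value of $K$ with a nonregular eigenvalue. The conjugates of these $\theta_\pm(j)$ are therefore regular. By (\ref{reg}), their angles are within $\rho W^{-3/4+o(1)}$ of $\vp_\pm(\pi j/h)$, so they are of the form $\theta_\pm(j')$ with $j'$ in the range of (\ref{kappa}).

By monotonicity, two distinct conjugates must be $\theta_+(j)$ and $\theta_-(j+\nu)$, with $\kappa_+(j)=\kappa_-(j+\nu)$. This equation forces $|\nu|\le W^{o(1)}$. For such a $\nu$, the function $\kappa_+(j)-\kappa_-(j+\nu)$ has derivative $O(W^{-2+o(1)})$, so it is $o(1/W)$ throughout the three blocks. Changing $\nu$ changes it by at least $1/(CW)$. Thus at most one value of $\nu$ occurs for $j$ in the three blocks. Take this value, or $\nu=0$ if there is none, and let $J$ be the middle block. \final

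Replacing $\delta_-$ by $\delta_--\pi\nu$, we may assume that $\nu=0$. Define
$$
s(\tau)=2\cos\vp_+(\tau)-2\cos\vp_-(\tau),\qquad p(\tau)=-4\cos\vp_+(\tau)\cos\vp_-(\tau).
$$
By Lemma \ref{pairs}, $\sqrt q\,s$ and $qp$ take integer values at the points $\pi j/h$, $j\in J$. Let $e=\lceil L\rceil$. By Cauchy's estimate, their $e$-th differences along $J$ are at most $Ck\,e!\,(8\pi/hr)^e<1$, so they vanish. Hence there are polynomials $S$ and $P$ of degree less than $e$ that agree with $s$ and $p$ at these points. Note that
\begin{equation}\label{integral}
e!\,qP(\pi j/h)\in\mathbb Z[j].
\end{equation}
By Newton's interpolation formula, $S$ and $P$ are at most $\exp(h^{o(1)})$ on bounded sets. The functions $S-s$ and $P-p$ are analytic for $|\tau-\vp_0|\le r/4$, and have $|J|\ge h^{1/10}/C$ zeros in $|\tau-\vp_0|\le r/16$. On the smaller disc, each corresponding Blaschke factor has modulus at most $8/15$. Consequently,
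\begin{equation}\label{close}
S-s\mbox{ and }P-p\mbox{ are negligible for }|\tau-\vp_0|\le r/16 .
\end{equation}

\subsection{Continuation, and the proof of Theorem \ref{main}}

Passing to a subsequence, we may assume that either $\rho<1/100$ always, or $\rho=1/100$ always. Let $\mathcal C$ be the quarter circle about $0$ from $\vp_0$ to $-\ii\vp_0$. In the second case, follow it by the segment from $-\ii\vp_0$ to $-\ii\vp_0+2\pi$. The curve $\mathcal C$ has length $O(\rho)$. Within distance $\rho/4$ of it we have
$$
|\sin\tau|\asymp\rho,\qquad|\cos\tau|\asymp1,\qquad|\im\tau|\le1/40,\qquad N|\tau|^2=O(L).
$$
In this region, put $\mathcal E(\tau)=\max\{|S(\tau)|,\ |P(\tau)+4\cos^2\tau|\}$. If $\mathcal E\le\rho\Omega/h$ on a disc, with $\Omega=h^{o(1)}$, then the roots of $X^2-SX+P$ there are $2\cos\hp_+$ and $-2\cos\hp_-$, for unique analytic functions
$$
\hp_\pm(\tau)=\tau+O(\Omega/h).
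$$
Conversely, $\mathcal E=O(\rho\max_\pm|\hp_\pm-\tau|)$.

Call a disc {\em good} if, on it, $\mathcal E\le\rho h^{-1+o(1)}$ and the two functions
$$
X_\pm(\tau)=e^{2\ii h(\hp_\pm-\tau)}Q_\pm(\hp_\pm)-Q_\pm(-\hp_\pm)
$$
are negligible. These expressions vanish when $\hp_\pm$ is replaced by $\vp_\pm$. So, by (\ref{close}), the disc $|\tau-\vp_0|\le r/16$ is good.

\begin{lemma}\label{cont}
Let $\tau_0\in\mathcal C$ be the center of a good disc of radius at least $\rho h^{-o(1)}$. Then the disc $|\tau-\tau_0|\le\rho/8$ is good, and on it $Q_\pm(\hp_\pm)Q_\pm(-\hp_\pm)\ne0$.
\end{lemma}

\pf Let $\Omega=h^{o(1)}$ be large enough that $\mathcal E\le\rho\Omega/h$ on the given disc; it will be specified below. Let $R_1\le\rho/8$ be the largest radius about $\tau_0$ on which this inequality holds.

Up to an error $h^{-3}$, both $S$ and $P+4\cos^2\tau$ are polynomials of degree at most $e_1=\lceil CL\rceil$. The maximum of such a polynomial on a disc grows by a factor at most $(1+1/e_1)^{e_1}<3$ when the radius is multiplied by $1+1/e_1$. Hence $\mathcal E\le4\rho\Omega/h$ up to radius $(1+1/e_1)R_1$. There $X_\pm$ is analytic and, by (\ref{Qup}), at most $\exp(h^{o(1)})$. By Hadamard's three circles theorem, $X_\pm$ is negligible up to radius $R_2=(1+1/(2e_1))R_1$.

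By (\ref{Qlow}), one of $Q(\hp)$ and $Q(-\hp)$ has modulus at least $\exp(-h^{o(1)})$. As $X$ is negligible, so do both, and
\begin{equation}\label{ratio}
e^{2\ii h(\hp-\tau)}=(1+\mbox{negligible})\,Q(-\hp)/Q(\hp)\qquad(|\tau-\tau_0|\le R_2).
\end{equation}
The upper bound (\ref{Qup}) does not depend on $\Omega$, and neither do the values of $\hp$ and $Q(\pm\hp)$ at $\tau_0$. Apply the Borel--Carath\'eodory inequality to $\log Q(\hp)$ and $\log Q(-\hp)$, with radii $R_1<R_2$. With (\ref{ratio}), it bounds $h|\hp_\pm-\tau|$ up to radius $R_1$ by a quantity $h^{o(1)}$ independent of $\Omega$. So $\mathcal E\le\rho\Omega_1/h$ there, with $\Omega_1=h^{o(1)}$ independent of $\Omega$. Choosing $\Omega\ge2\Omega_1$, we contradict the maximality of $R_1$, unless $R_1=\rho/8$. \final

A bounded number of applications of Lemma \ref{cont} covers $\mathcal C$ by good discs of radius $\rho/8$, with centers at most $\rho/16$ apart. We now reach a contradiction in each case.

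\medskip\noindent{\em Case $\rho<1/100$.} Here $N\rho^2=C_1L$. Since $\hp_+-\tau=o(\rho)$, the function $Q=Q_+$ has no zeros in the disc $|\vp+\ii\vp_0|\le\rho/10$. In this disc $|z|>1$, so $\im z$ and $\im x$ have the same sign. By Lemma \ref{est}$(b)$, $\im(B/A)$ has the opposite sign. Therefore
$$
|zA-B|\ge|A|\,|\im z|,\qquad |zA-B|=|zB|\,|A/B-1/z|\ge|B|\,|\im z|/|z| .
$$
On the boundary $\vp=-\ii\vp_0+\rho e^{\ii\alpha}/10$, we have $|\im z|\asymp\rho|\cos\alpha|$ and $|\im x|\asymp\rho^2|\cos\alpha|$. Using Lemma \ref{est}$(b)$ again, the mean of $\log|Q|$ over the boundary is at least $N\rho^2/C-CL$. At the center, $x$ is real and lies in $[2,2.1]$, so $\log|Q|\le CL$ by Lemma \ref{est}$(a)$. These constants do not depend on $C_1$. For large $C_1$, this contradicts the mean value property of the harmonic function $\log|Q|$.

\medskip\noindent{\em Case $\rho=1/100$.} By periodicity, $Q_\pm(\vp)Q_\pm(-\vp)$ has no zeros in a horizontal strip of fixed width about the line $\im\vp=-\vp_0$. By (\ref{ratio}), suitable branches of $\delta_\pm$ on this strip satisfy
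$$
\Theta_\pm(\hp_\pm(\tau))=h\tau+\mbox{negligible}
$$
near the segment of $\mathcal C$. In particular, $\delta_\pm$ and $\delta_\pm'$ are at most $h^{o(1)}$ there.

From the definitions, $Q_-(\vp)$ equals $Q_+(\vp+\pi)$ up to a constant sign. Hence a single integer $\mu$, with $|\mu|\le h^{o(1)}$, satisfies $\delta_\pm(\vp+2\pi)=\delta_\pm(\vp)+\pi\mu$ for both signs. Put $T=\pi(2h+\mu)/h$. Since $\Theta_\pm'=h(1+o(1))$, we obtain
$$
\hp_\pm(\tau+T)=\hp_\pm(\tau)+2\pi+\mbox{negligible}
$$
on a disc of fixed radius about $-\ii\vp_0$. As $P=-4\cos\hp_+\cos\hp_-$, the polynomial $P(\tau+T)-P(\tau)$ is negligible on that disc. Its degree is at most $h^{o(1)}$, so its coefficients, in the variable $j=h\tau/\pi$, are negligible too. By (\ref{integral}), they are integer multiples of $1/(e!\,q)\ge\exp(-h^{o(1)})$, and hence vanish. Thus $P$ is a periodic polynomial, and so a constant. But $P=-4\cos^2\tau+o(1)$ on a disc of fixed radius, a contradiction.

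\medskip
This proves the bound on $g$. If $g\ge8$, then $h\ge3$, and the bound on $d$ follows from Proposition \ref{growth}. \final

The known examples show that the hypothesis $g\ge8$ cannot be dropped from the diameter bound. The folded $(2d+1)$-cube has $g=4$ and $k=2d+1$, and the odd graph $O_k$, $k\ge4$, has $g=6$ and $k=d+1$. Both are generalized odd graphs whose diameter is linear in the valency. By Corollary \ref{cor}, a generalized odd graph with $k\ge3$ and larger girth needs valency at least $\exp(d^{1/C}/2)$.

\end{document}
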